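\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\wh}{\widehat}

\title{ADVERSARIAL BANDITS AND EXPERTS WITH UNKNOWN NOISE: THE PRICE OF HEAVY TAILS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weissman and Merhav (2001) and Bhatt and Kostina (2025) studied the prediction of individual sequences from noisy feedback, and obtained regret of order $\sqrt T$ for binary and for light-tailed noise. When the noise has only a moment of order $\alpha<2$, the available guarantees for experts and adversarial bandits grow like $T^{1/\alpha}$, which is trivial for $\alpha\le 1$. We show that for bounded losses and i.i.d.\ additive noise, the minimax regret is of order $\sqrt{DT}(\log N/\log\log N)^{1-\alpha/2}$. Here $D=\log K$ for $K$ experts, $D=K$ for $K$ arms, and $N=T/D$. A single procedure, which is told nothing about the noise, attains this order for all $0\le\alpha\le2$, where $\alpha=0$ means that no moment is assumed. We also determine, up to absolute constants, the minimax regret under every known noise distribution. For Cauchy noise it is $\sqrt{DT\log\log N}$.
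\end{abstract}

\section{Introduction}

Littlestone and Warmuth (1994) showed that a learner can compete with the best of $K$ experts on an arbitrary sequence of bounded losses. The minimax regret after $T$ rounds is of order $\sqrt{T\log K}$, see Cesa-Bianchi and Lugosi (2006). Auer, Cesa-Bianchi, Freund and Schapire (2002) treated the bandit version, in which only the loss of the selected arm is seen, and Audibert and Bubeck (2009) showed that its minimax regret is of order $\sqrt{KT}$.

Weissman and Merhav (2001) considered a learner who sees a binary sequence through noise but is judged on the clean sequence. Resler and Mansour (2019) gave regret bounds for binary losses that are flipped at random. Bhatt and Kostina (2025) asked how the regret depends on the distribution of an additive noise, and obtained bounds for Gaussian, uniform and log-concave noise. As far as we know, the order of the regret has not been determined for a general noise distribution, whether or not the learner knows it.

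Heavy tails have mostly been studied under a bound on a moment of order $\alpha\in(1,2]$. Bubeck, Cesa-Bianchi and Lugosi (2013) showed that regret of order $K^{1-1/\alpha}T^{1/\alpha}$ is unavoidable when each arm may have its own noise distribution. Huang, Dai and Huang (2022) attained this order against an adversary under a sign condition, which Zhao, Ito and Li (2025) removed. For experts with heavy-tailed losses, see Moulin, Esposito and van der Hoeven (2025) and Shibukawa and Ito (2026). Genalti and Metelli (2025) asked what it costs not to know the order and size of the moment, and which assumptions remove the cost. In the absence of further assumptions the cost is polynomial in $T$ (Genalti and Metelli, 2026). Zhong, Huang, Yang and Wang (2021) dispensed with moments for stochastic bandits with symmetric noise, by taking medians of repeated plays. That device is not available when the losses change in every round.

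We consider here adversarial losses in $[0,1]$, observed with noise that is independent and identically distributed (i.i.d.) but otherwise arbitrary. We introduce a procedure, reference-sample calibration (RSC), whose regret is within a factor of order $\log T/\log\log T$ of the noiseless regret under every noise distribution. If the noise has a moment of order $\alpha$, then the factor is raised to the power $1-\alpha/2$. RSC is not given $\alpha$, the scale of the noise or the horizon, and yet we show that a learner who knows the noise distribution can do no better in the worst case. So under a common noise distribution, the price of heavy tails falls from a power of $T$ to less than one logarithm, and adapting to the moment costs only a constant factor.

We also show that for each known noise distribution, a Hellinger modulus gives the minimax regret up to absolute constants. This answers the question of how the regret depends on the noise. The answer is not monotone in the tails: Cauchy noise is harder than Gaussian noise, and also harder than the symmetric stable laws with heavier tails.

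Section 2 sets up the problem and describes RSC. Section 3 states its regret bound and the matching lower bound, and Section 4 deals with known noise. Section 5 discusses the scope of the results. The proofs are in Section 6, with one calculation left to the Appendix.

\section{Calibration by a reference sample}

There are $K\ge2$ arms. In round $t$ an adversary, who knows all that happened in earlier rounds, selects losses $x_t=(x_{t1},\ldots,x_{tK})\in[0,1]^K$. The learner then draws an arm $I_t$ from a distribution $p_t$ that depends only on its past observations. Let
$$Y_{tk}=x_{tk}+Z_{tk},$$
where the $Z_{tk}$ are i.i.d.\ with distribution $F$, and are independent of $x_t$, $I_t$ and the earlier rounds. Under {\it full information} the learner observes $Y_{t1},\ldots,Y_{tK}$, and we set $D=\log K$. Under {\it bandit feedback} it observes only $Y_t:=Y_{tI_t}$, and we set $D=K$. All statements below hold for both kinds of feedback. The regret is
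$$R_T=\max_{1\le k\le K}E\sum_{t=1}^T(x_{tI_t}-x_{tk}).$$
Let $R_T^*(F)$ be the infimum, over learners who know $F$ and $T$, of the supremum of $R_T$ over adversaries.

We write $Z$ for a generic variable with distribution $F$, $\mu(G)$ for the mean of a distribution $G$, and $\delta_x$ for the point mass at $x$. Let $|y|_r=\min(|y|,r)$, and let $[y]_r$ be the point of $[-r,r]$ nearest to $y$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

\subsection{Review of standard tools}

Suppose that each observation $Y_{tk}$ has been converted to a score $\lambda_{tk}$ with second moment at most 1. For a horizon $n$ let $\beta=(Dn)^{-1/2}$. We shall use the following {\it base algorithm}.

Under full information it is exponential weights. Let $\eta=\sqrt{D/n}$ and $g_{tk}=[\lambda_{tk}]_{1/\eta}$, and take $p_{tk}$ proportional to $\exp(-\eta\sum_{u<t}g_{uk})$. In this case we set $w_{tk}=1$ and $\theta_{tk}=0$.

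Under bandit feedback let $\eta=1/(20\sqrt n)$, and let $p_t$ minimize $\eta\sum_{u<t}\langle p,g_u\rangle-2\sum_k\sqrt{p_k}$ over probability vectors $p$, as in Audibert and Bubeck (2009). Here
\begin{equation}\label{gtk}
g_{tk}=\frac{{\bf 1}_{\{I_t=k\}}}{p_{tk}}[\lambda_{tk}]_{5\sqrt{np_{tk}}}-5\theta_{tk},\qquad
\theta_{tk}=\frac{\beta}{p_{tk}+\beta},\qquad
w_{tk}=\frac{{\bf 1}_{\{I_t=k\}}}{p_{tk}+\beta}.
\end{equation}
The use of a bonus to offset clipping is as in Zhao, Ito and Li (2025). The weights $w_{tk}$, needed in Section 2.2, are the implicit exploration weights of Koc\'ak, Neu, Valko and Munos (2014).

The usual score is a clipped and rescaled observation. Clipping at level $\tau$ gives a bias of order $\tau^{1-\alpha}$ and a second moment of order $\tau^{2-\alpha}$, and balancing the two leads to $T^{1/\alpha}$. To do better we need a score of moderate size whose mean is an affine function of the loss, up to an error of about $T^{-1/2}$.

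\subsection{Reference-sample calibration}

For $\sigma\ge1$ and $N>0$ let
\begin{equation}\label{kappa}
\kappa(\sigma,N)=\min\{j\in\{1,2,\ldots\}:(2\sigma j)^j\ge N\}.
\end{equation}
It is non-increasing in $\sigma$ and non-decreasing in $N$. For fixed $\sigma$ it is asymptotic to $\log N/\log\log N$.

Given $s\ge1$ and an odd integer $q$, consider the frequencies
$$\zeta_l=\frac{\cos(l\pi/q)}{8s},\qquad 0\le l\le q.$$
For a complex function $f$ of $\zeta$, let $\cL f$ be the derivative at 0 of the polynomial of degree at most $q$ that agrees with $f$ at these frequencies.

We identify a distribution $H$ on $[0,1]$ with the function $u\mapsto H((u,1])$. These functions form a closed convex set $\cH\subset L^2[0,1]$ of diameter 1, and we write $\Pi$ for the projection onto $\cH$. For smooth $f$ we have $\int f\,dH=f(0)+\int_0^1f'(u)H((u,1])du$, so the map $H\mapsto\int f\,dH$ is affine with gradient $f'$.

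\medskip
\noindent\underline{Reference-sample calibration (RSC)}

\smallskip
\noindent Select arm 1 in the first four rounds. For $n=4,8,16,\ldots$, stage $n$ consists of rounds $n+1,\ldots,2n$ and is played as follows.
\begin{enumerate}
\item Let $[\wh a-s+1,\wh a+s-1]$ be a shortest interval containing at least 70\% of $Y_1,\ldots,Y_{n/2}$. Let $q=2\kappa(s,n/D)+1$ and $r=sq$.

\item From the reference sample $Y_{n/2+1},\ldots,Y_n$ compute
$$\wh\Phi(\zeta)=\frac2n\sum_{n/2<t\le n}e^{i\zeta Y_t},\qquad
\wh B^2=s^2+\frac2n\sum_{n/2<t\le n}|Y_t-\wh a|_r^2,\qquad M=650\wh B.$$
If $|\wh\Phi(\zeta_l)|<\frac14$ for some $l$, select arm 1 throughout the stage. Otherwise let
\begin{align}
\psi(y)&={\rm Im}\,\cL\big[e^{i\zeta y}/\wh\Phi(\zeta)\big],\label{psi}\\
\Lambda(y;H,H')&=\iint[\psi(y+u+v)-u-v]\,H(du)H'(dv).\nonumber
\end{align}
Let $\nabla_1\Lambda$ and $\nabla_2\Lambda$ be the gradients of $\Lambda$ in $H$ and in $H'$.

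\item Start the base algorithm afresh with horizon $n$. Start an arm shift $H_{tk}$ for each $k$, and a common shift $H_t$, at $\delta_0$. In round $t$ of the stage:
\begin{enumerate}
\item Draw $I_t$ from the distribution $p_t$ of the base algorithm.
\item For each observed $Y_{tk}$, give the base algorithm the score $\lambda_{tk}=M^{-1}\Lambda(Y_{tk};H_{tk},H_t)$.
\item Update the shifts by
\begin{align*}
H_{t+1,k}&=\Pi\big[H_{tk}-\tfrac{\beta}{M}w_{tk}\nabla_1\Lambda(Y_{tk};H_{tk},H_t)\big],\\
H_{t+1}&=\Pi\big[H_t+\tfrac{\beta}{M}\nabla_2\Lambda(Y_t;H_{tI_t},H_t)\big].
\end{align*}
\end{enumerate}
\end{enumerate}
Since $w_{tk}=0$ when $Y_{tk}$ is not observed, step 3(c) uses only available data.

\subsection{Comparison of RSC with deconvolution}

If the characteristic function $\varphi$ of $F$ were known, then $e^{i\zeta Y_{tk}}/\varphi(\zeta)$ would be a bounded unbiased estimate of $e^{i\zeta x_{tk}}$, and numerical differentiation at $\zeta=0$ would recover the loss. In deconvolution with unknown errors, $\varphi$ is estimated from a sample of pure noise, see Neumann (1997).

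We have no such sample. The reference sample estimates the convolution $G*F$, where $G$ is the empirical distribution of the losses hidden in it, and neither factor is identifiable. Consequently $\psi(x+Z)$ need not be accurate enough. The accurate quantity is its average over a shift drawn from $G$:
$$E\Lambda(x+Z;G,H)=E\Lambda(x+Z;H,G)\approx x-\mu(G)\quad\mbox{for every }H\in\cH.$$

Step 3(c) makes it unnecessary to know $G$. The shift of arm $k$ is trained to lower the scores of that arm, so their sum is at most about what the shift $G$ would give. The common shift is trained to raise the scores of the selected arms, so their sum is at least about what $G$ would give. Hence the regret in scores is essentially an upper bound for the regret in losses, and the unknown $\mu(G)$ cancels.

\section{Minimax optimality}

For $0\le\alpha\le2$ and $\sigma\ge1$, let $\cF(\alpha,\sigma)$ be the class of distributions $F$ such that
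\begin{equation}\label{class}
E\Big[\Big(\frac{|Z-a|}{\sigma}\Big)^{\alpha}{\bf 1}_{\{|Z-a|>\sigma\}}\Big]\le\frac14\quad\mbox{for some real }a.
\end{equation}
For $\alpha>0$ this is a moment condition. It follows from $E|Z-a|^\alpha\le\sigma^\alpha/4$, and it implies $E|Z-a|^\alpha\le5\sigma^\alpha/4$. For $\alpha=0$ it says only that some interval of length $2\sigma$ has probability at least $\frac34$. Thus every distribution lies in $\cF(0,\sigma)$ for some $\sigma$. Let
$$\rho_T(\alpha,\sigma)=\min\big\{T,\ \sigma\,\kappa(\sigma,T/D)^{1-\alpha/2}\sqrt{DT}\big\}.$$

\begin{thm}\label{thm1}
For all $K\ge2$, $T\ge1$, $0\le\alpha\le2$, $\sigma\ge1$ and $F\in\cF(\alpha,\sigma)$, and against every adversary, RSC has regret $R_T\le C\rho_T(\alpha,\sigma)$.
\end{thm}

In particular RSC has regret $O(\sqrt{DT})$ whenever the noise has finite variance. No symmetry, density or centering of the noise is required. The next theorem shows that the bound has the right order in all four parameters.

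\begin{thm}\label{thm2}
For all $K\ge2$, $T\ge1$, $0\le\alpha\le2$ and $\sigma\ge1$, there exists $F\in\cF(\alpha,\sigma)$ such that $R_T^*(F)\ge c\rho_T(\alpha,\sigma)$.
\end{thm}

The noise in Theorem \ref{thm2} has a very smooth density, with occasional outliers at a distance of order $\sigma\kappa$. Losses in $[0,1]$ can then imitate a small change in the frequency of the outliers. Such a change is hard to detect, but it has a large effect on the mean.

\section{Regret under a known noise distribution}

Let $h^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$, and for $\delta\ge0$ define
\begin{equation}\label{omega}
\omega_F(\delta)=\sup\{\mu(G_1)-\mu(G_0):h^2(G_0*F,G_1*F)\le\delta\},
\end{equation}
where $G_0$ and $G_1$ range over distributions on $[0,1]$.

\begin{thm}\label{thm3}
For every distribution $F$ and all $K\ge2$ and $T\ge1$,
$$R_T^*(F)\asymp T\omega_F(D/T).$$
\end{thm}

Moduli of this kind govern the estimation of linear functionals, see Donoho and Liu (1991) and Polyanskiy and Wu (2019). The score in our proof comes from the saddle-point construction of Juditsky and Nemirovski (2009). General characterizations of adversarial regret by convexified information quantities were given by Foster, Rakhlin, Sekhari and Sridharan (2022) and Lattimore (2022), with gaps that grow with $K$ or $T$. The constants in Theorem \ref{thm3} are absolute, which lets us identify factors as small as the following one.

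\begin{thm}\label{thm4}
If $F$ is the standard Cauchy distribution and $T\ge3D$, then
$$R_T^*(F)\asymp\sqrt{DT\log\log(T/D)}.$$
\end{thm}

\noindent{\sc Example} 1. Let $F$ be stable with characteristic function $e^{-|\xi|^\gamma}$, where $0<\gamma<1$, and let $\gamma<\gamma'<1$. A Gevrey cut-off (H\"ormander, 1990, Section 1.4) gives a compactly supported $g$ with $g(x)=x$ on $[0,1]$, whose Fourier transform $\wh g(\xi)=\int e^{i\xi x}g(x)dx$ is $O(e^{-|\xi|^{\gamma'}})$. Then $\psi(y)=\frac1{2\pi}\int\wh g(\xi)e^{|\xi|^\gamma-i\xi y}d\xi$ is bounded, and $E\psi(x+Z)=x$ on $[0,1]$. By Lemma \ref{lem1} below, $R_T^*(F)=O(\sqrt{DT})$. The extra factor in Theorem \ref{thm4} therefore disappears when the tails are made heavier in this way.

\section{Discussion}

Two assumptions separate our rates from $T^{1/\alpha}$. The losses lie in a known bounded interval, and the noise distribution does not depend on the arm or the round. The lower bound of Bubeck, Cesa-Bianchi and Lugosi (2013) shows that the second cannot simply be dropped. Together they give a setting, of the kind sought by Genalti and Metelli (2025), in which the order and size of the moment need not be known.

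Our upper bounds allow an adaptive adversary, whereas the lower bounds use loss sequences that are fixed in advance. We have considered only expected regret against a fixed arm, and have not tried to make the constants small.

The optimality in Section 3 is over the classes $\cF(\alpha,\sigma)$, and the least favorable noise depends on $T/D$. We do not claim that RSC attains $R_T^*(F)$ at each $F$. For Cauchy noise, Theorem \ref{thm1} gives a factor $(\log T)^{1/2+o(1)}$ where Theorem \ref{thm4} has $(\log\log T)^{1/2}$. It remains open to describe the families of distributions on which one procedure attains the order of $R_T^*(F)$ throughout.

\section{Proofs of Theorems \ref{thm1}--\ref{thm4}}

We begin with two lemmas that are used more than once. Lemma \ref{lem1} bounds the regret of the base algorithm, with a surplus that will pay for learning the arm shifts. Lemma \ref{lem2} reduces all our lower bounds to the modulus (\ref{omega}). Let $E_t$ denote expectation given $x_t$ and everything in earlier rounds, and let $e_k$ be the $k$th unit vector.

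\begin{lem}\label{lem1}
Run the base algorithm with horizon $n$ for at most $n$ rounds. Suppose that under $E_t$ the scores $(\lambda_{tk})_k$ are independent of $I_t$, and that $E_t\lambda_{tk}^2\le1$. Then for every $k$,
$$E\sum_t(\lambda_{tI_t}-\lambda_{tk}+3\theta_{tk})\le C\sqrt{Dn}.$$
\end{lem}

\begin{proof}
Clipping at level $\tau$ changes $E_t\lambda_{tk}$ by at most $\min(1,1/\tau)$. Under full information $\eta g_{tk}\ge-1$, so exponential weights satisfies the standard inequality
$$\sum_t\langle p_t-e_k,g_t\rangle\le\frac{\log K}{\eta}+\eta\sum_t\sum_jp_{tj}g_{tj}^2.$$
Taking expectations and adding the clipping errors gives the bound $D/\eta+3\eta n=4\sqrt{Dn}$.

Consider bandit feedback. We have
$$\min\{1,(np_{tk})^{-1/2}\}\le2\theta_{tk}+\sqrt{K/n}.$$
Indeed $\theta_{tk}>\frac12$ if $p_{tk}<\beta$. Otherwise $(np_{tk})^{-1/2}$ is the geometric mean of $\beta/p_{tk}\le2\theta_{tk}$ and $\sqrt{K/n}$. Hence by (\ref{gtk}),
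$$-7\theta_{tk}-\sqrt{K/n}\le E_t(g_{tk}-\lambda_{tk})\le-3\theta_{tk}+\sqrt{K/n}.$$
Since $\sum_jp_{tj}\theta_{tj}\le K\beta=\sqrt{K/n}$, it follows that
\begin{equation}\label{surplus}
E_t(\lambda_{tI_t}-\lambda_{tk})+3\theta_{tk}\le E_t\langle p_t-e_k,g_t\rangle+9\sqrt{K/n}.
\end{equation}

The Bregman divergence of $-2\sqrt p$ is $(\sqrt{p'}-\sqrt p)^2/\sqrt p$. The regret inequality for follow-the-regularized-leader (Lattimore and Szepesv\'ari, 2020, Theorem 28.5) therefore gives
$$\sum_t\langle p_t-e_k,g_t\rangle\le\frac{2\sqrt K}{\eta}+\sum_t\sum_j\sup_{p'\ge0}\Big\{g_{tj}(p_{tj}-p')-\frac{(\sqrt{p'}-\sqrt{p_{tj}})^2}{\eta\sqrt{p_{tj}}}\Big\}.$$
By (\ref{gtk}), $\eta\sqrt{p_{tj}}\,g_{tj}\ge-\frac12$. The supremum then equals $\eta p_{tj}^{3/2}g_{tj}^2/(1+\eta\sqrt{p_{tj}}\,g_{tj})$, which is at most $2\eta p_{tj}^{3/2}g_{tj}^2$. As $E_tg_{tj}^2\le2/p_{tj}+50$, the right-hand side has expectation at most $2\sqrt K/\eta+4\eta n(\sqrt K+25)\le C\sqrt{Kn}$. The lemma follows from (\ref{surplus}).
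\end{proof}

\begin{lem}\label{lem2}
The function $\omega_F$ is non-decreasing and concave, and $\omega_F(\delta)\ge\sqrt{\delta/2}$ for $\delta\le1$. Moreover $R_T^*(F)\ge T\omega_F(D/T)/128$.
\end{lem}

\begin{proof}
Monotonicity is clear, and concavity follows from the joint convexity of $h^2$. The Bernoulli distributions with means $(1\pm b)/2$ have $h^2\le2b^2$, and convolution does not increase $h^2$. This gives the bound on $\omega_F$.

Let $G_0,G_1$ be feasible in (\ref{omega}) for $\delta=D/(16T)$, with $\mu(G_1)>\mu(G_0)$. Let $G'=\frac34G_0+\frac14G_1$ and $G''=\frac14G_0+\frac34G_1$. If $f_0,f_1$ are densities of $G_0*F$ and $G_1*F$ with respect to a common measure, then the Kullback--Leibler divergence between $G'*F$ and $G''*F$, in either order, is at most the $\chi^2$-divergence, and hence at most
$$\int\frac{(f_0-f_1)^2}{f_0+f_1}\le2h^2(G_0*F,G_1*F)\le\frac{D}{8T}.$$

Draw an arm $J$ uniformly. Under $P$, draw all losses independently, from $G'$ for arm $J$ and from $G''$ for the other arms. Under $Q$, draw them all from $G''$, so that $Q(I_t=J)=1/K$. We regard $P$ and $Q$ as laws of $J$ and the learner's actions and observations.

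Under full information ${\rm KL}(P\|Q)\le\frac18\log K$. The divergence of Bernoulli$(\frac34)$ from Bernoulli$(\frac1K)$ exceeds $\frac16\log K$, so $P(I_t=J)\le\frac34$. Under bandit feedback arm $J$ is selected $T/K$ times on average under $Q$, so ${\rm KL}(Q\|P)\le\frac18$. Pinsker's inequality then gives $P(I_t=J)\le\frac1K+\frac14\le\frac34$.

In both cases the expected regret against arm $J$ is at least $T[\mu(G_1)-\mu(G_0)]/8$, so some fixed loss sequence has at least this regret. Finally $\omega_F(D/(16T))\ge\omega_F(D/T)/16$ by concavity.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Lemma \ref{lem3} collects the properties of $\cL$, and is proved in the Appendix. Lemma \ref{lem4} shows that steps 1 and 2 of RSC produce a score with a small second moment and a small bias. We then analyze step 3. Write $\Delta_lf=f(\zeta_l)-f(\zeta_{l+1})$ for $0\le l<q$, and recall that $r=sq$.

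\begin{lem}\label{lem3}
There are $\pi_l\ge0$ depending only on $q$, with $\sum_l\pi_l\le1$, such that for every $f$,
$$|\cL f|\le8r\max_l|f(\zeta_l)|\qquad\mbox{and}\qquad|\cL f|\le8r\sum_l\pi_l|\Delta_lf|.$$
\end{lem}

Adjacent frequencies differ by at most $\pi/(8r)\le1/(2r)$, so
\begin{equation}\label{diff}
|\Delta_le^{i\zeta y}|\le2|y|_r/r.
\end{equation}

\begin{lem}\label{lem4}
Let $F\in\cF(\alpha,\sigma)$ and consider a stage $n\ge D$. Let $\kappa=\kappa(\sigma,n/D)$ and $S=\sigma\kappa^{1-\alpha/2}$, and let $G$ be the empirical distribution of $x_{tI_t}$, $n/2<t\le n$. There are an event $A$ and a random variable $\epsilon\ge0$, both determined by the first $n$ rounds, such that
$$P(A^c)\le C\sqrt{D/n},\qquad E(\epsilon{\bf 1}_A)\le CS\sqrt{D/n}.$$
On $A$, step $3$ is carried out and $M\le CS$. Moreover on $A$, for all $x\in[0,1]$ and $H,H'\in\cH$, with expectations taken over a fresh $Z$,
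\begin{gather}
E\Lambda(x+Z;H,H')^2\le M^2,\qquad E\|\nabla_j\Lambda(x+Z;H,H')\|^2\le M^2\quad(j=1,2),\label{size}\\
|E\Lambda(x+Z;G,H)-x+\mu(G)|\le\epsilon.\label{bias}
\end{gather}
\end{lem}

\begin{proof}
Let $m=n/2$. The variables $Z_t:=Z_{tI_t}$ are i.i.d.\ with distribution $F$.

\smallskip
{\it Step 1: the scale.} Let $A_1$ be the event that the frequency of every interval among $Z_1,\ldots,Z_m$ is within $0.02$ of its probability. By the Dvoretzky--Kiefer--Wolfowitz inequality (Massart, 1990), $P(A_1^c)\le2e^{-cn}$. Assume $A_1$, and let $a$ be as in (\ref{class}).

The interval $[a-\sigma,a+\sigma+1]$ contains at least 73\% of $Y_1,\ldots,Y_m$, so $s\le3\sigma$. The interval $[\wh a-s,\wh a+s-1]$ contains at least 70\% of $Z_1,\ldots,Z_m$, so
\begin{equation}\label{mass}
F([\wh a-s,\wh a+s-1])\ge0.68.
\end{equation}
It therefore meets $[a-\sigma,a+\sigma]$, and $|\wh a-a|\le4\sigma$.

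By (\ref{kappa}), $\kappa(s,n/D)\le\lceil\sigma/s\rceil\kappa$. Hence $s\kappa(s,n/D)\le3\sigma\kappa$ and $r\le9\sigma\kappa$. Since $|z|_r^2\le|z|^\alpha r^{2-\alpha}$, condition (\ref{class}) gives $E|Z-a|_r^2\le\sigma^2+\sigma^\alpha r^{2-\alpha}/4$. Thus
\begin{equation}\label{B}
B^2:=s^2+E|Z-\wh a|_r^2\le CS^2.
\end{equation}
From now on we condition on the first $m$ rounds and assume $A_1$. The scores do not change when a constant is subtracted from $\wh a$ and from all observations, so we may take $\wh a=0$.

\smallskip
{\it Step 2: the reference sample.} Let $\Phi$ be the characteristic function of $G*F$, and let $W=\Phi-\wh\Phi$. By (\ref{mass}), $G*F$ gives mass at least $0.68$ to $[-s,s]$, whatever $G$ is. Hence
$$|\Phi(\zeta_l)|\ge0.68\cos\tfrac18-0.32>\tfrac13.$$
For fixed $\zeta$, $W(\zeta)$ is the average of the $m$ martingale differences $E(e^{i\zeta Z})e^{i\zeta x_{tI_t}}-e^{i\zeta Y_t}$. By their orthogonality, by (\ref{diff}), and because $E|x+Z|_r^2\le4B^2$ for $x\in[0,1]$,
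\begin{equation}\label{W}
E|W(\zeta_l)|^2\le\frac1m,\qquad E|\Delta_lW|^2\le\frac{16B^2}{r^2m}.
\end{equation}

Let $\tilde B^2=s^2+m^{-1}\sum_{m<t\le n}|Z_t|_r^2$. It has mean $B^2$ and variance at most $r^2B^2/m\le q^2B^4/m$. Also $|\wh B-\tilde B|\le1\le\min(\wh B,\tilde B)$. Let $A$ be the part of $A_1$ on which $|\tilde B^2-B^2|\le B^2/2$ and $|W(\zeta_l)|\le\frac1{12}$ for all $l$. On $A$,
$$\min_l|\wh\Phi(\zeta_l)|\ge\tfrac14,\qquad B/3\le\wh B\le3B,$$
so step 3 is carried out, and $M\le CS$ by (\ref{B}). By Chebyshev's inequality the conditional probability that $A$ fails is at most $Cq^2/n$. Since $q\le2\log_2(n/D)+3$ and $D\ge\log2$, we obtain $P(A^c)\le C\sqrt{D/n}$.

\smallskip
{\it Step 3: the size of the score.} Assume $A$, and let $f_y(\zeta)=e^{i\zeta y}/\wh\Phi(\zeta)$. Then $|f_y(\zeta_l)|\le4$, and by (\ref{diff}),
\begin{equation}\label{fy}
|\Delta_lf_y|\le4|\Delta_le^{i\zeta y}|+16|\Delta_l\wh\Phi|\le(8|y|_r+32\wh B)/r.
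\end{equation}
Also $|\Delta_l(\zeta f_y)|\le|\Delta_lf_y|/8+2/r$. As $\psi(y)={\rm Im}\,\cL f_y$ and $\psi'(y)={\rm Im}\,\cL(i\zeta f_y)$, Lemma \ref{lem3} gives
$$|\psi(y)|\le64|y|_r+256\wh B,\qquad|\psi'(y)|\le8|y|_r+32\wh B+16.$$
For $x,u,v\in[0,1]$ we have $|x+Z+u+v|_r\le|Z|_r+3$. Hence $|\Lambda|$, $\|\nabla_1\Lambda\|$ and $\|\nabla_2\Lambda\|$, evaluated at $x+Z$, are all at most $64|Z|_r+450\wh B$. This variable has $L^2$ norm at most $64B+450\wh B\le M$, which proves (\ref{size}).

\smallskip
{\it Step 4: the bias.} For $y\in[0,2]$, by (\ref{psi}) and the linearity of $\cL$,
\begin{equation}\label{split}
\int E\psi(y+u+Z)\,G(du)={\rm Im}\,\cL(f_y\Phi)={\rm Im}\,\cL e^{i\zeta y}+{\rm Im}\,\cL(f_yW).
\end{equation}
The rule $\cL$ differentiates the Taylor polynomial of degree $q$ exactly. Applying the first bound of Lemma \ref{lem3} to the remainder, and using (\ref{kappa}) with $q=2\kappa(s,n/D)+1$,
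$$|\cL e^{i\zeta y}-iy|\le\frac{8sq\,(4s)^{-(q+1)}}{(q+1)!}\le2\Big(\frac{e}{4sq}\Big)^q\le\frac{2D}{n}.$$
By (\ref{fy}), $|\Delta_l(f_yW)|\le4|\Delta_lW|+112B|W(\zeta_l)|/r$ on $A$. Therefore (\ref{split}) differs from $y$ by at most
$$\epsilon:=\frac{2D}{n}+8\sum_l\pi_l\big(4r|\Delta_lW|+112B|W(\zeta_l)|\big).$$
Setting $y=x+v$ and integrating over $H(dv)$ gives (\ref{bias}). Finally $E(\epsilon{\bf 1}_A)\le2D/n+CS/\sqrt n$ by (\ref{B}) and (\ref{W}).
\end{proof}

\noindent{\it Proof of Theorem} \ref{thm1}. Fix an arm $k$ and a stage $n\ge D$. Condition on the first $n$ rounds and assume $A$. Sums over $t$ run over the rounds of the stage that do not exceed $T$.

We use the inequality of Zinkevich (2003). If $J_{t+1}=\Pi(J_t-\gamma v_t)$ in $\cH$, then expanding $\|J_{t+1}-G\|^2$ and summing gives
\begin{equation}\label{ogd}
\sum_t\langle v_t,J_t-G\rangle\le\frac1{2\gamma}+\frac\gamma2\sum_t\|v_t\|^2.
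\end{equation}
In RSC, $\gamma=\beta/M$. For the common shift, (\ref{ogd}) and (\ref{size}) give
$$E\sum_t\big[\Lambda(Y_t;H_{tI_t},G)-M\lambda_{tI_t}\big]\le\frac{M}{2\beta}+\frac{\beta Mn}{2}\le CM\sqrt{Dn}.$$
Since $\Lambda$ is symmetric in its two shifts, it follows from (\ref{bias}) that
\begin{equation}\label{learner}
E\sum_t[x_{tI_t}-\mu(G)]\le M\,E\sum_t\lambda_{tI_t}+n\epsilon+CM\sqrt{Dn}.
\end{equation}

For the shift of arm $k$, let $d_t=M\lambda_{tk}-\Lambda(Y_{tk};G,H_t)$. Under $E_t$ the weight $w_{tk}$ is independent of $Y_{tk}$ and has mean $1-\theta_{tk}$. Also $|E_td_t|\le2M$ by (\ref{size}). Hence by (\ref{ogd}) and (\ref{size}),
$$E\sum_td_t\le E\sum_t(w_{tk}d_t+2M\theta_{tk})\le\frac{M}{2\beta}+M\,E\sum_t\Big(\frac{\beta w_{tk}^2}{2}+2\theta_{tk}\Big).$$
Under bandit feedback $\beta E_tw_{tk}^2\le\theta_{tk}$, and under full information $\beta\sum_tw_{tk}^2\le C\sqrt{Dn}$. In both cases (\ref{bias}) yields
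\begin{equation}\label{arm}
E\sum_t[x_{tk}-\mu(G)]\ge M\,E\sum_t(\lambda_{tk}-3\theta_{tk})-n\epsilon-CM\sqrt{Dn}.
\end{equation}

Subtract (\ref{arm}) from (\ref{learner}). By (\ref{size}), Lemma \ref{lem1} applies, and the conditional regret of the stage against arm $k$ is at most $2n\epsilon+CM\sqrt{Dn}$. On $A^c$ it is at most $n$. By Lemma \ref{lem4}, the expected regret of the stage is thus at most
$$C\sigma\,\kappa(\sigma,n/D)^{1-\alpha/2}\sqrt{Dn}.$$
The same bound holds for a stage $n<D$, since then $n\le\sqrt{Dn}$. We sum over the stages $n<T$, add the first four rounds, and note that $R_T\le T$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm2}}

Let $\delta=D/T$ and $\kappa=\kappa(\sigma,1/\delta)$. By Lemma \ref{lem2} it is enough to find $F\in\cF(\alpha,\sigma)$ with
\begin{equation}\label{goal}
\omega_F(\delta)\ge c\min\{1,\sigma\kappa^{1-\alpha/2}\sqrt\delta\}.
\end{equation}
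The distribution N$(0,\sigma^2/4)$ lies in $\cF(\alpha,\sigma)$, and its shift by $x$ has $h^2\le x^2/\sigma^2$. Hence its modulus is at least $\min(1,\sigma\sqrt\delta)$. This proves (\ref{goal}) when $\kappa$ is below any given absolute constant.

We may therefore assume that $q:=\lfloor(\kappa-1)/2\rfloor$ exceeds a large absolute constant. By (\ref{kappa}),
\begin{equation}\label{room}
(\sigma q)^q\sqrt\delta\le1.
\end{equation}
We use moment matching, a method familiar from Lepski, Nemirovski and Spokoiny (1999).

\smallskip
{\it The noise.} Let $Z_0$ have density $f_0$ proportional to the square of
$$\frac{y-\sin y}{y^3}=\frac12\int_0^1(1-\xi)^2\cos(\xi y)\,d\xi.$$
Then $f_0(y)\asymp(1+y^4)^{-1}$, and the characteristic function of $Z_0$ vanishes outside $[-2,2]$. Fix an absolute constant $z_0\ge1$ with $EZ_0^2\le z_0^2/8$. Let
$$L=q/200,\qquad\varrho=q^{-\alpha}/64,\qquad b=\sigma/z_0.$$
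Let $J$ be independent of $Z_0$, with $P(J=j)=(1-\varrho)\varrho^j$ for $j\ge0$, and let $F$ be the distribution of $b(Z_0+LJ)$. For $j\ge1$ we have $E(|Z_0+Lj|/z_0)^\alpha\le(2qj)^\alpha$. So with $a=0$, the left-hand side of (\ref{class}) is at most
$$\frac{EZ_0^2}{z_0^2}+4q^\alpha\sum_{j\ge1}j^2\varrho^j\le\frac18+8q^\alpha\varrho=\frac14,$$
and $F\in\cF(\alpha,\sigma)$.

\smallskip
{\it The losses.} Let $d=bL$, which is at least 1 for large $q$. Let $\ell_0,\ldots,\ell_q$ be the Lagrange polynomials for the nodes $0,1/q,\ldots,1$. Then
\begin{equation}\label{lagr}
\sum_{j=0}^q|\ell_j(d)|\le\sum_{j=0}^q\frac{(qd)^q}{j!(q-j)!}\le(2ed)^q.
\end{equation}
For $0<\varepsilon\le\sqrt\delta$, consider the signed measure on $[0,1]$
$$\nu=\varepsilon\Big[\sum_{j=0}^q\ell_j(d)\delta_{j/q}-\delta_0\Big].$$
Its moments of orders $0,\ldots,q$ are those of $\varepsilon(\delta_d-\delta_0)$. In particular it has total mass 0 and first moment $\varepsilon d$. By (\ref{room}) and (\ref{lagr}), its total variation norm is at most $\varepsilon(\sigma q)^q\le1$. Hence $\nu=G_1-G_0$ for distributions $G_0,G_1$ on $[0,1]$, each with mass at least $\frac12$ at 0.

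\smallskip
{\it The Hellinger distance.} Divide all variables by $b$, which does not change $h^2$. The noise then has the density $f$ of $Z_0+LJ$, and $\nu$ becomes $\varepsilon(\delta_L-\delta_0+\chi)$, where
$$\chi=\sum_j\ell_j(d)\delta_{j/(qb)}-\delta_L.$$
The densities of the two mixtures add up to at least $f$. Therefore
\begin{equation}\label{two}
h^2(G_0*F,G_1*F)\le2\varepsilon^2\int\frac{[f(y-L)-f(y)]^2}{f(y)}dy+2\varepsilon^2\int\frac{(\chi*f)^2}{f}.
\end{equation}
Since $f(y-L)\le f(y)/\varrho$, the first integral is at most $1/\varrho$.

For the second, note that $\chi$ annihilates polynomials of degree at most $q$. By (\ref{lagr}) and $1/b\le z_0$, we have $\int|x|^{q+1}|\chi|(dx)\le(z_0+L)(2eL)^q$. By Taylor's theorem, the Fourier transform $\wh\chi$ and its first two derivatives are bounded on $[-2,2]$ by
$$\frac{2^{q+1}(z_0+L)(2eL)^q}{(q-1)!}\le Cq^2\Big(\frac{4e^2}{200}\Big)^q\le Cq^24^{-q}.$$
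The characteristic function $\wh f$ is twice continuously differentiable and vanishes outside $[-2,2]$. It and its first two derivatives are bounded by $Cq^2$. Since $f\ge f_0/2$, Plancherel's identity gives
$$\int\frac{(\chi*f)^2}{f}\le C\int(\chi*f)^2(1+y^4)\,dy\le C\int\big(|\wh\chi\wh f|^2+|(\wh\chi\wh f)''|^2\big)\le Cq^816^{-q}\le C.$$

Thus (\ref{two}) is at most $C\varepsilon^2/\varrho$, and we may take $\varepsilon=c\sqrt{\varrho\delta}$. This gives $\omega_F(\delta)\ge\varepsilon d\ge c\sigma q^{1-\alpha/2}\sqrt\delta$, and (\ref{goal}) follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm3}}

The lower bound is in Lemma \ref{lem2}. Let $\delta=D/T$ and $\omega=\omega_F(\delta)$. If $\delta>1$, then $\omega\ge1/\sqrt2$ and the upper bound is trivial. Assume $\delta\le1$ and let $\gamma=\delta/\omega$. By monotonicity and concavity,
\begin{equation}\label{conc}
\gamma\,\omega_F(v)\le\max(\delta,v)\quad\mbox{for all }v\ge0.
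\end{equation}
For a bounded continuous function $\psi$, and with $P_j=G_j*F$, let
$$\Psi(\psi;G_0,G_1)=\gamma[\mu(G_1)-\mu(G_0)]+\log\int e^{-\gamma\psi}dP_1+\log\int e^{\gamma\psi}dP_0.$$

Fix $G_0,G_1$, let $f_j$ be the density of $P_j$ with respect to $P_0+P_1$, and write $h^2=h^2(P_0,P_1)$. If $\gamma\psi=\frac12\log[(f_1+v)/(f_0+v)]$ with $v>0$, then both integrals are at most $\int\sqrt{(f_0+v)(f_1+v)}\,d(P_0+P_1)$. This tends to $1-h^2/2$ as $v\to0$. Such a $\psi$ is bounded, and it can be approximated in $L^1(P_0+P_1)$ by continuous functions with the same bound. Hence by (\ref{conc}),
$$\inf_\psi\Psi(\psi;G_0,G_1)\le\gamma\,\omega_F(h^2)-h^2\le\delta.$$

The function $\Psi$ is convex and continuous in $\psi$ for the supremum norm. It is concave and weakly continuous in $(G_0,G_1)$, which ranges over a weakly compact convex set. By the minimax theorem of Sion (1958), there is a single $\psi$ with $\Psi\le2\delta$ for all $G_0,G_1$. Taking point masses, and adding a suitable constant to $\psi$, we obtain
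$$E\exp\{\pm\gamma[\psi(x+Z)-x]\}\le e^\delta\quad\mbox{for all }x\in[0,1].$$

Jensen's inequality gives $|E\psi(x+Z)-x|\le\delta/\gamma=\omega$. Since $\cosh z\ge1+z^2/2$,
$$E[\psi(x+Z)-x]^2\le2(e^\delta-1)/\gamma^2\le4\omega^2/\delta.$$
By Lemma \ref{lem2}, $1\le2\omega^2/\delta$, so $E\psi(x+Z)^2\le12\omega^2/\delta=:M^2$. Run the base algorithm with horizon $T$ on the scores $\psi(Y_{tk})/M$. By Lemma \ref{lem1} its regret is at most $2T\omega+CM\sqrt{DT}\le CT\omega$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm4}}

By Theorem \ref{thm3} we need $\omega_F(\delta)\asymp\sqrt{\delta\log\log(1/\delta)}$ for $\delta\le\frac13$. By Lemma \ref{lem2} and $\omega_F\le1$, we may assume that $\delta$ is small. Lemma \ref{lem5} turns this into a question about sequences.

Let $\tau(x)=\tanh(\pi x/4)$, and let $c_j\in[0,1]$ be the coefficient of $\tau^j$ in $(1-\tau^2)^{-1/2}$. The odd coefficients vanish and $c_{2j}^2\asymp1/(j+1)$. Hence $S_q:=\sum_{j\le q}c_j^2\asymp\log q$ for $q\ge2$.

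\begin{lem}\label{lem5}
Let $F$ be standard Cauchy, let $\nu=G_1-G_0$, and let $b_j=\int x\,{\rm sech}(\pi x/4)\,\tau(x)^j\,\nu(dx)$. Then
$$\mu(G_1)-\mu(G_0)=\sum_{j\ge0}c_jb_j,\qquad h^2(G_0*F,G_1*F)\asymp\sum_{j\ge0}b_j^2.$$
\end{lem}

\begin{proof}
The identity holds because ${\rm sech}(\pi x/4)=[1-\tau(x)^2]^{1/2}$.

Let $f$ be the Cauchy density and $g=\nu*f$, so that $\wh g(\xi)=\wh\nu(\xi)e^{-|\xi|}$ and $\wh g(0)=0$. Both mixture densities lie between $f/3$ and $3f$. By Plancherel's identity,
$$h^2\asymp\int g^2(1+y^2)\,dy\asymp\int\big(|\wh g|^2+|\wh g'|^2\big)=\int|\wh g'+{\rm sgn}(\xi)\wh g|^2=\int|\wh\nu'(\xi)|^2e^{-2|\xi|}d\xi.$$
The first equality holds because the cross term integrates to $-2|\wh g(0)|^2=0$.

Put $\xi=\pi t/4$. Then $e^{-2|\xi|}\asymp w(t):=\frac12{\rm sech}(\pi t/2)$, and $\int e^{ut}w(t)dt=\sec u$ for $|u|<\pi/2$. Define the Meixner--Pollaczek polynomials $P_j$ by
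\begin{equation}\label{MP}
\sum_{j\ge0}P_j(t)z^j=(1+z^2)^{-1/2}e^{t\arctan z},\qquad|z|<1.
\end{equation}
The product of (\ref{MP}) at $z$ and at $z'$ has $w$-integral $1/(1-zz')$, so the $P_j$ are orthonormal in $L^2(w)$. Taking $z=i\tau(x)$ in (\ref{MP}) gives
$$-i\wh\nu'(\pi t/4)=\int xe^{i\pi tx/4}\nu(dx)=\sum_ji^jb_jP_j(t),$$
and the lemma follows.
\end{proof}

For the upper bound, note that $|b_j|\le2(2/3)^j$. If $h^2\le\delta$, then by Lemma \ref{lem5} and the Cauchy--Schwarz inequality,
$$\mu(G_1)-\mu(G_0)\le C\sqrt{\delta S_q}+C(2/3)^q.$$
The choice $q=\lceil2\log(1/\delta)\rceil$ gives the required bound.

For the lower bound let $q=\lfloor(\frac14\log(1/\delta))^{1/3}\rfloor$ and $v=(2q+2)^{-(q+2)}$. For $1\le l\le q+1$, let $x_l\in[v,1]$ solve $\tau(x_l)=lv$. Choose $m_1,\ldots,m_{q+1}$ such that
$$\sum_lm_l(lv)^j=c_j,\qquad0\le j\le q.$$
The absolute values of the coefficients of each Lagrange polynomial for the nodes $lv$ sum to at most $(2/v)^q$. Hence $|m_l|\le(2/v)^q$, and for $j>q$,
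$$\Big|\sum_lm_l(lv)^j\Big|\le(q+1)(2q+2)^q[(q+1)v]^{j-q}\le2^{-(j-q)}.$$
For $0<\varepsilon\le\sqrt\delta$ let
$$\nu=\varepsilon\sum_l\frac{m_l\cosh(\pi x_l/4)}{x_l}(\delta_{x_l}-\delta_0).$$
It has total mass 0, and for large $q$ its total variation norm is at most $\varepsilon e^{q^3}\le1$. So it is a difference $G_1-G_0$ of distributions on $[0,1]$. By Lemma \ref{lem5},
$$h^2(G_0*F,G_1*F)\le C\varepsilon^2(S_q+1),\qquad\mu(G_1)-\mu(G_0)\ge\varepsilon(S_q-1).$$
Taking $\varepsilon=c\sqrt{\delta/S_q}$ gives $\omega_F(\delta)\ge c\sqrt{\delta S_q}$, and $S_q\asymp\log\log(1/\delta)$. \hfill$\Box$

\appendix
\section{Proof of Lemma \ref{lem3}}

Let $\xi_l=\cos(l\pi/q)$ and let $T_q$ be the Chebyshev polynomial of degree $q$. The $\xi_l$ are the zeros of $U(\xi)=(1-\xi^2)T_q'(\xi)$. Since $q$ is odd, $U$ is even and $|U(0)|=|T_q'(0)|=q$. Differentiating Lagrange's formula at 0 gives
$$\cL f=8s\sum_{l=0}^qa_lf(\zeta_l),\qquad a_l=-\frac{U(0)}{\xi_l^2\,U'(\xi_l)}.$$
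By Chebyshev's differential equation, $U'=-\xi T_q'-q^2T_q$. Hence $U'(\xi_l)=-q^2(-1)^l$ for $0<l<q$, and it is twice this at $l=0$ and $l=q$. So the $a_l$ alternate in sign, and $|a_l|$ increases from each end to the middle.

The rule differentiates $T_q$ exactly, and $T_q(\xi_l)=(-1)^l$. Therefore $\sum_l|a_l|=|T_q'(0)|=q$, which gives the first inequality.

Let $\bar a_l=a_0+\cdots+a_l$. Since $\bar a_q=0$, summation by parts gives $\cL f=8s\sum_{l<q}\bar a_l\Delta_lf$. An alternating sum with terms of increasing size is bounded in absolute value by its last term. Hence $|\bar a_l|\le|a_l|$ for $l<q/2$, and $|\bar a_l|=|a_{l+1}+\cdots+a_q|\le|a_{l+1}|$ for $l>q/2$. Thus $\sum_l|\bar a_l|\le q$, and the second inequality holds with $\pi_l=|\bar a_l|/q$. \hfill$\Box$

\end{document}
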